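\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\I}{\mathcal I_{n,d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ot}{\otimes}

\title[Convex Concentration for Symmetric Random Tensors]
{A Short Proof of Sharp Convex Concentration for Symmetric Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a random vector in $\R^n$ with independent, centered,
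unit-variance subgaussian coordinates, and let $f$ be a convex
$L$-Lipschitz function on $(\R^n)^{\ot d}$. Hu showed that the
fluctuations of $f(X^{\ot d})$ at probability level $e^{-u}$ are at most of
order
\[
 Ln^{(d-1)/2}\Big(d\sqrt u+\sqrt{du\log(e+n/u)}\Big),
 \qquad 1\le u\lesssim n/d^2,
\]
and that this is optimal. We give a short proof of the upper bound in its
tail, moment and rate-function forms. The proof applies Talagrand's convex
distance inequality once, with weights built from a subgradient and from the
truncated squares of the coordinates. The tensor structure enters through one
inner-product computation on the sphere. No coupling or entropy estimate is
needed, and the same argument covers bounded coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Talagrand's convex distance inequality \cite[Theorem~4.1.1]{Talagrand} is a
standard tool for functions of independent variables; see \cite{Ledoux,BLM}
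for textbook treatments. If the size of a partial derivative is used as the
weight of each coordinate, the inequality gives Gaussian tails for convex
Lipschitz functions of bounded variables. For subgaussian variables a
dependence on the dimension is unavoidable. Huang and Tikhomirov found the
optimal deviation at probability level $e^{-u}$, which is
$\sqrt{u\log(e+n/u)}$ \cite[Theorem~1.3 and Proposition~1.4]{HT}.

For random tensors one also wants the right dependence on the degree.
Vershynin obtained it for $x_1\ot\cdots\ot x_d$ with independent factors
\cite[Theorems~1.3 and~1.4]{VershyninTensor}, and asked about the symmetric
tensor $X^{\ot d}$ \cite[Section~1.5]{VershyninTensor}. Hu \cite{Hu} answered
the question for convex functions. The proof in \cite{Hu} belongs to the
transportation method of Marton \cite{Marton}. It bounds several costs of a
one-dimensional maximal coupling by relative entropy, tensorizes these bounds,
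and glues two such couplings together. It then expands the tensor map along
geodesics, extends the expansion to a shell, and integrates a tail bound with
two regimes. We know of no other proof. The purpose of this paper is to give a
shorter one.

The geometry is as follows. If $a,b$ are unit vectors, then
\begin{equation}\label{eq:intro-tensor}
 \norm{b^{\ot d}-a^{\ot d}-J_a(b-a)}\le d\norm{a-b}^2
\end{equation}
for a linear map $J_a$ of norm at most $\sqrt d$. Hence, for a convex
$1$-Lipschitz function $f$ and each $a$, there is a vector $w$ with
$\norm w\le1$ such that
\begin{equation}\label{eq:intro-convex}
 f(a^{\ot d})-f(b^{\ot d})\le\sqrt d\,\ip{w}{a-b}+d\norm{a-b}^2
 \qquad\text{for all unit vectors }b.
\end{equation}

The probabilistic task is to find, in two sets of probability at least
$e^{-u}$, points $x$ and $y$ for which both $\ip w{x-y}$ and $\norm{x-y}^2$
are small. Talagrand's inequality lets us prescribe weights that depend on
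$x$, and then provides $y$ such that the set $D=\{i:x_i\ne y_i\}$ has small
weight. We prescribe
\begin{equation}\label{eq:intro-weights}
 \abs{w_i}+\frac{\min(x_i^2,\tau^2)}{\sqrt n},
 \qquad \tau=K\sqrt{\log(e+n/u)},
\end{equation}
where $K$ bounds the subgaussian norms. The first summand controls
$\ip w{x-y}$, at the price of a factor $\tau$. The second controls
$\sum_{i\in D}x_i^2$ without this factor. It also controls
$\sum_{i\in D}y_i^2$, since the two sums differ by $\norm y^2-\norm x^2$.
This observation replaces the whole coupling construction.

We apply these two steps to the direction $X/\norm X$ only. The function
$f((X/\norm X)^{\ot d})$ is bounded, so a single tail estimate holds at all
levels and for all degrees. The factor $\norm X^d$ is put back at the end by a
scalar estimate.

Several ideas are borrowed. The separation into a linear and a quadratic term,
the radial projection, and the comparison of level sets are used in
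\cite{Hu}, and \eqref{eq:intro-tensor} is a variant of the Taylor estimate in
the proof of \cite[Lemma~4.2]{Hu}. Weights given by a subgradient come from
the classical application of \cite{Talagrand}. Truncating in order to apply an
inequality for bounded variables is also a familiar device; see
\cite{Adamczak,KZ,HT}. Hu uses the convex distance for bounded coordinates
\cite[Theorem~6.2]{Hu}, where a first-order estimate is enough. Our
contribution is the choice \eqref{eq:intro-weights}, which makes the convex
distance sufficient in the subgaussian case, together with the shorter proofs
of the remaining steps. No result of \cite{Hu} or \cite{HT} is used in the
proofs.

\section{Main results}

Let $n,d\ge1$ be integers, and let $H_d=(\R^n)^{\ot d}$ carry its Hilbert
structure, so that $\ip{x^{\ot d}}{y^{\ot d}}=\ip xy^d$. Hilbert norms are
written $\norm\cdot$. As usual, $\norm Y_{L_p}=(\E\abs Y^p)^{1/p}$,
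$t_+=\max(t,0)$, and $\norm Y_{\psi_2}\le K$ means $\E e^{Y^2/K^2}\le2$.
We write $c_K,C_K$ for positive constants determined by $K$ alone, which need
not be the same in different formulas. Put
\[
 g(u)=d\sqrt u+\sqrt{du\log(e+n/u)},\qquad u>0.
\]

\begin{theorem}\label{thm:main}
Suppose that $X=(X_1,\ldots,X_n)$ has independent coordinates with
$\E X_i^2=1$ and $\norm{X_i}_{\psi_2}\le K$. Let $Z=f(X^{\ot d})$, where
$f:H_d\to\R$ is convex and $L$-Lipschitz, $L>0$. Then
\begin{equation}\label{eq:moment}
 \norm{Z-\E Z}_{L_p}\le C_KLn^{(d-1)/2}g(p),
 \qquad 1\le p\le n/d^2,
\end{equation}
and
\begin{equation}\label{eq:tail}
 \Pp\left\{\abs{Z-\E Z}>C_KLn^{(d-1)/2}g(u)\right\}\le e^{-u},
 \qquad 1\le u\le n/d^2.
\end{equation}
\end{theorem}

The second form of the result uses the rate function
\[
 \I(s)=\min\left\{\frac{s^2}{d^2},\frac{s^2}{d\log(e+nd/s^2)}\right\}
 \quad(s>0),\qquad \I(0)=0.
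\]

\begin{theorem}\label{thm:rate}
In the setting of Theorem~\ref{thm:main}, for all $d\ge1$ and
$0\le t\le Ln^{d/2}$,
\[
 \Pp\{\abs{Z-\E Z}>t\}
 \le e\cdot\exp\left[-c_K\I\left(\frac t{Ln^{(d-1)/2}}\right)\right].
\]
\end{theorem}

These statements contain Theorems~2.1 and~2.2 of \cite{Hu}. There the ranges
are $p,u\le c_Kn/d^2$ and $t\le c_KLn^{d/2}$, and the coordinates are also
assumed to be centered.

Throughout, $X$ is as in Theorem~\ref{thm:main} and $\mu$ is its law. For
$x\ne0$ put $\hat x=x/\norm x$, and let $\hat0$ be a fixed unit vector. Thus
$x=\norm x\hat x$ for every $x\in\R^n$.

\section{Nearby points for product measures}\label{sec:points}

We quote two textbook facts. The first is the concentration of the norm
\cite[Theorem~3.1.1]{VershyninBook}, a consequence of Bernstein's inequality.
It states that
\begin{equation}\label{eq:norm}
 \xi=\norm X-\sqrt n
 \quad\text{satisfies}\quad
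 \E e^{\xi^2/\kappa^2}\le2,
\end{equation}
where $\kappa$ is an absolute constant times $K^2$.

The second is the convex distance inequality
\cite[Theorem~4.1.1]{Talagrand}; see also \cite[Section~7.4]{BLM}. For a
nonempty compact set $A\subset\R^n$, put
\[
 d_T(x,A)=\sup_{\alpha\in[0,\infty)^n,\ \norm\alpha\le1}\
 \min_{y\in A}\sum_{i:\,x_i\ne y_i}\alpha_i .
\]
Then, for any product probability measure $\mu$ and any $r>0$,
\[
 \mu(A)\,\mu\{x:d_T(x,A)\ge r\}\le e^{-r^2/4}.
\]
Now let $A,B$ be Borel sets with $\mu(A)\mu(B)>e^{-r^2/4}$. Passing to a
compact subset of $A$ for which this still holds, we find a point $x\in B$
with the following property:
\begin{equation}\label{eq:talagrand}
 \text{for every $\alpha\in[0,\infty)^n$ there is $y\in A$ with }
 \sum_{i:\,x_i\ne y_i}\alpha_i\le r\norm\alpha.
\end{equation}

We first describe a set of typical points.

\begin{lemma}\label{lem:typical}
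Let $1\le u\le n$ and $\tau=K\sqrt{\log(e+n/u)}$. Let $G$ be the set of
$x\in\R^n$ that satisfy
\begin{align}
 \abs{\norm x-\sqrt n}&\le2\kappa\sqrt u,\label{eq:G1}\\
 \sum_{i=1}^n(x_i^2-\tau^2)_+&\le5K^2u,\label{eq:G2}\\
 \sum_{i=1}^n\min(x_i^2,\tau^2)^2&\le40K^4n.\label{eq:G3}
\end{align}
Then $\mu(G^c)\le e^{-2u}$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and Markov's inequality, \eqref{eq:G1} fails with
probability at most $2e^{-4u}$. Put $\lambda=e+n/u=e^{\tau^2/K^2}$ and
\[
 \varphi(t)=\log\big(1+\lambda^{-1}e^{t^2/K^2}\big).
\]
Independence gives
$\E\exp\sum_i\varphi(X_i)\le(1+2/\lambda)^n\le e^{2u}$. Hence
$\sum_i\varphi(X_i)\le5u$ outside an event of probability at most $e^{-3u}$.

This bound implies \eqref{eq:G2}, because
$\varphi(t)\ge(t^2-\tau^2)_+/K^2$. It also implies \eqref{eq:G3}. Indeed, if
$m=\min(t^2,\tau^2)$, then $z=\lambda^{-1}e^{m/K^2}$ is at most $1$, so
\[
 \varphi(t)\ge\log(1+z)\ge\frac z2\ge\frac{m^2}{2\lambda K^4},
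\]
and $10\lambda u=10(eu+n)\le40n$. Finally, $2e^{-4u}+e^{-3u}\le e^{-2u}$.
\end{proof}

The next proposition is the main step. Note that $w$ is chosen after $x$ and
before $y$.

\begin{proposition}\label{prop:points}
Let $1\le u\le n$, and let $A,B\subset\R^n$ be Borel sets with
$\mu(A),\mu(B)\ge e^{-u}$. There is $x\in B$ such that, for every $w\in\R^n$
with $\norm w\le1$, some $y\in A$ satisfies
\begin{equation}\label{eq:points}
 \abs{\ip w{\hat x-\hat y}}\le C_K\sqrt{\frac un\log\Big(e+\frac nu\Big)},
 \qquad
 \norm{\hat x-\hat y}^2\le C_K\sqrt{\frac un}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\tau$ and $G$ from Lemma~\ref{lem:typical}. Both $A\cap G$ and
$B\cap G$ have measure at least $e^{-u}-e^{-2u}\ge e^{-2u}$. So
\eqref{eq:talagrand} applies to these two sets with $r=5\sqrt u$, and gives a
point $x\in B\cap G$. Given $w$, choose
\[
 \alpha_i=\abs{w_i}+\frac{\min(x_i^2,\tau^2)}{\sqrt n}.
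\]
By \eqref{eq:G3}, $\norm\alpha\le1+7K^2$. We obtain $y\in A\cap G$ for which
the set $D=\{i:x_i\ne y_i\}$ satisfies
\begin{equation}\label{eq:D}
 \sum_{i\in D}\abs{w_i}\le C_K\sqrt u,
 \qquad
 \sum_{i\in D}\min(x_i^2,\tau^2)\le C_K\sqrt{nu}.
\end{equation}

For the linear term, use $\abs t\le\tau+(t^2-\tau^2)_+^{1/2}$. By
Cauchy--Schwarz and \eqref{eq:G2}, applied to both $x$ and $y$,
\[
 \abs{\ip w{x-y}}
 \le\sum_{i\in D}\abs{w_i}(\abs{x_i}+\abs{y_i})
 \le2\tau\sum_{i\in D}\abs{w_i}+2K\sqrt{5u}
 \le C_K\sqrt{u\log(e+n/u)}.
\]

For the quadratic term, use $t^2=\min(t^2,\tau^2)+(t^2-\tau^2)_+$. By
\eqref{eq:D}, \eqref{eq:G2} and $u\le n$, we have
$\sum_{i\in D}x_i^2\le C_K\sqrt{nu}$. Since $x$ and $y$ agree outside $D$,
condition \eqref{eq:G1} then gives
\[
 \sum_{i\in D}y_i^2=\sum_{i\in D}x_i^2+\norm y^2-\norm x^2\le C_K\sqrt{nu}.
\]
Therefore $\norm{x-y}^2\le2\sum_{i\in D}(x_i^2+y_i^2)\le C_K\sqrt{nu}$.

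Finally, $\norm{\sqrt n\,\hat z-z}=\abs{\sqrt n-\norm z}\le2\kappa\sqrt u$
for $z\in G$. Thus $\sqrt n(\hat x-\hat y)$ lies within distance
$4\kappa\sqrt u$ of $x-y$, and \eqref{eq:points} follows from the two
estimates above.
\end{proof}

\section{A tensor estimate on the sphere}

For a unit vector $a\in\R^n$, define a linear map $J_a:\R^n\to H_d$ by
\[
 J_az=\sum_{j=1}^d a^{\ot(j-1)}\ot\big(z-\ip za a\big)\ot a^{\ot(d-j)}.
\]
The summands are orthogonal to each other and to $a^{\ot d}$. Hence
$\norm{J_az}^2=d(\norm z^2-\ip za^2)$, and $J_a$ has operator norm at most
$\sqrt d$.

\begin{lemma}\label{lem:tensor}
For all unit vectors $a,b\in\R^n$,
\[
 \norm{b^{\ot d}-a^{\ot d}-J_a(b-a)}\le d\norm{a-b}^2.
\]
\end{lemma}

\begin{proof}
Put $c=\ip ab$ and $T=J_a(b-a)=J_ab$. Then
\[
 \norm T^2=d(1-c^2),\qquad
 \ip T{a^{\ot d}}=0,\qquad
 \ip T{b^{\ot d}}=dc^{d-1}(1-c^2),
\]
where $c^0=1$. For $\abs c\le1$ and integers $k\ge0$ we have
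$0\le1-c^k\le k(1-c)$. Using this with $k=d$, $2$ and $d-1$, we get
\begin{align*}
 \norm{b^{\ot d}-a^{\ot d}-T}^2
 &=2(1-c^d)-d(1-c^2)+2d(1-c^2)(1-c^{d-1})\\
 &\le d(1-c)^2+4d(d-1)(1-c)^2\\
 &\le4d^2(1-c)^2=d^2\norm{a-b}^4.\qedhere
\end{align*}
\end{proof}

\section{Proof of the concentration bounds}\label{sec:proof}

We begin with the direction of $X$. Here no relation between $p$, $n$ and $d$
is required.

\begin{proposition}\label{prop:direction}
Let $f_0:H_d\to\R$ be convex and $1$-Lipschitz, and let $M$ be a median of
$W=f_0(\hat X^{\ot d})$. Then
\[
 \norm{W-M}_{L_p}\le C_K\,g(p)/\sqrt n
 \qquad\text{for all }p\ge1.
\]
\end{proposition}

\begin{proof}
Put $F(x)=f_0(\hat x^{\ot d})$ and $t_u=C_1g(u)/\sqrt n$, where $C_1\ge2$ is
at least the constant in \eqref{eq:points}. Let $u\ge1$. We claim that any two
Borel sets $A,B$ with $\mu(A),\mu(B)\ge e^{-u}$ contain points $y\in A$ and
$x\in B$ with
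\begin{equation}\label{eq:gap}
 F(x)-F(y)\le t_u.
\end{equation}

If $u>n$, any pair will do, because $F(x)-F(y)\le2\le t_u$. If $u\le n$, take
$x$ from Proposition~\ref{prop:points}. Let $v$ be a subgradient of $f_0$ at
$\hat x^{\ot d}$. Then $\norm v\le1$, so $w=d^{-1/2}J_{\hat x}^*v$ satisfies
$\norm w\le1$. Take the point $y$ that corresponds to this $w$. By convexity,
Lemma~\ref{lem:tensor} and \eqref{eq:points},
\[
 F(x)-F(y)\le\ip v{\hat x^{\ot d}-\hat y^{\ot d}}
 \le\sqrt d\,\ip w{\hat x-\hat y}+d\norm{\hat x-\hat y}^2
 \le t_u.
\]
This proves the claim.

No pair of points satisfies \eqref{eq:gap} when $A=\{F\le M\}$ and
$B=\{F>M+t_u\}$. The same is true when $A=\{F<M-t_u\}$ and $B=\{F\ge M\}$.
In each case one of the two sets has measure at least $1/2>e^{-u}$, so the
other has measure less than $e^{-u}$. Thus
\[
 \Pp\{\abs{W-M}>t_u\}\le2e^{-u},\qquad u\ge1.
\]

For $s\ge1$ we have $g(s^2p)\le sg(p)$. Hence $V=\abs{W-M}/t_p$ satisfies
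$\Pp\{V>s\}\le2e^{-ps^2}$ for $s\ge1$. Since $s^{p-1}\le e^{p(s-1)}$ and
$s-1-s^2\le-s$,
\[
 \E V^p\le1+2\int_1^\infty ps^{p-1}e^{-ps^2}\,ds
 \le1+2\int_1^\infty pe^{-ps}\,ds\le2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $f_0(T)=f(n^{d/2}T)/(Ln^{d/2})$ is convex and $1$-Lipschitz. Let
$W$ and $M$ be as in Proposition~\ref{prop:direction}, and let $\xi$ be as in
\eqref{eq:norm}. Then
\[
 \frac Z{Ln^{d/2}}=f_0\Big(\big(1+\xi/\sqrt n\big)^d\,\hat X^{\ot d}\Big).
\]
Let $1\le p\le n/d^2$, so that $\theta=d\sqrt{p/n}\le1$. By convexity,
$e^{\theta s}-1\le\theta(e^s-1)$. Therefore
\[
 \abs{\frac Z{Ln^{d/2}}-W}
 \le\abs{\big(1+\xi/\sqrt n\big)^d-1}
 \le e^{d\abs\xi/\sqrt n}-1
 \le\theta e^{\abs\xi/\sqrt p}.
\]
Since $\sqrt p\abs\xi\le\xi^2/\kappa^2+p\kappa^2/4$, the bound \eqref{eq:norm}
shows that the right side has $L_p$ norm at most $2e^{\kappa^2/4}\theta$.
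Also $\theta\le g(p)/\sqrt n$. Together with
Proposition~\ref{prop:direction}, this gives
\[
 \norm{Z-\E Z}_{L_p}\le2\norm{Z-Ln^{d/2}M}_{L_p}\le C_KLn^{(d-1)/2}g(p),
\]
which is \eqref{eq:moment}. By Markov's inequality,
$\abs{Z-\E Z}>e\norm{Z-\E Z}_{L_u}$ with probability at most $e^{-u}$. This
gives \eqref{eq:tail}.
\end{proof}

\section{The rate function and bounded coordinates}

Theorem~\ref{thm:rate} follows from \eqref{eq:tail} by a change of variable.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $b\ge1$ and $z\ge0$,
\begin{equation}\label{eq:log}
 \log(e+bz)\le\log b+\log(e+z)\le b\log(e+z).
\end{equation}
We deduce that, for $s>0$ and $a\ge1$,
\begin{equation}\label{eq:inversion}
 \I(s/a)\ge a^{-4}\I(s),\qquad g(\I(s))\le3s.
\end{equation}
The first bound is \eqref{eq:log} with $b=a^2$. For the second, put
$I=\I(s)$, $\sigma=s^2/d$ and $\Lambda=\log(e+n/\sigma)\ge1$. Then
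$d\sqrt I\le s$ and $I\le\sigma/\Lambda$. The function
$u\mapsto u\log(e+n/u)$ is increasing, so \eqref{eq:log} with $b=\Lambda$
gives
\[
 I\log(e+n/I)\le\frac\sigma\Lambda(\log\Lambda+\Lambda)\le2\sigma.
\]
Hence $g(I)\le s+\sqrt2\,s\le3s$.

We may assume $t>0$. Put $s=t/(Ln^{(d-1)/2})\le\sqrt n$. Let $C_2\ge1$ be a
constant for which \eqref{eq:tail} holds, and put $a=3C_2$ and $u=\I(s/a)$.
Then $u\le n/d^2$, and $C_2g(u)\le s$ by \eqref{eq:inversion}. Therefore
\[
 \Pp\{\abs{Z-\E Z}>t\}\le e^{1-u}.
\]
Indeed, this follows from \eqref{eq:tail} if $u\ge1$, and it is trivial if
$u<1$. It remains to use $u\ge a^{-4}\I(s)$.
\end{proof}

The upper bound for bounded coordinates in \cite[Theorem~6.2]{Hu} needs no
separate argument.

\begin{theorem}\label{thm:bounded}
In the setting of Theorem~\ref{thm:main}, replace the subgaussian assumption
by $\abs{X_i}\le K$. Then, for $0\le t\le Ln^{d/2}$,
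\[
 \Pp\{\abs{Z-\E Z}>t\}
 \le e\cdot\exp\left(-\frac{c_Kt^2}{L^2d^2n^{d-1}}\right).
\]
\end{theorem}

\begin{proof}
We have $\norm{X_i}_{\psi_2}\le2K$, so \eqref{eq:norm} still holds. With
$\tau=K$, conditions \eqref{eq:G2} and \eqref{eq:G3} hold almost surely, and
the conclusion of Lemma~\ref{lem:typical} remains true. The proof of
Proposition~\ref{prop:points} then gives \eqref{eq:points} without the
logarithm. Consequently, Section~\ref{sec:proof} applies with $2d\sqrt u$ in
place of $g(u)$. Thus, for some $C_3\ge1$ depending only on $K$,
\[
 \Pp\big\{\abs{Z-\E Z}>C_3Ldn^{(d-1)/2}\sqrt u\big\}\le e^{1-u},
 \qquad 0\le u\le n/d^2,
\]
the range $u<1$ being trivial. Take $u=t^2/(C_3^2L^2d^2n^{d-1})$.
\end{proof}

\begin{remark}
Neither term of $g$ can be improved over the subgaussian class. This is a
separate result of Hu \cite[Theorem~2.3 and Corollary~2.4]{Hu}. It is proved
there by two explicit examples that do not involve the coupling, and we do not
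repeat them.
\end{remark}

\end{document}
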